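\documentclass[aps,prd,10pt,twocolumn]{revtex4-1}
\usepackage{titlesec}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,bm}

\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection}{1em}{}[:]
\titlespacing*{\section}{0cm}{2em}{1em}

\begin{document}

\title{IC at the LHC: FASER caps the atmospheric neutrino flux from intrinsic charm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leading charm hadrons from the intrinsic charm of the proton could dominate the prompt atmospheric neutrino flux. The best limits on this contribution come from IceCube and assume a production spectrum. We derive an inequality which bounds it by the number of TeV neutrino interactions counted by FASER at the LHC. The inequality holds for every way of sharing the proton momentum between a $\Lambda_c$ and a $\bar D$. For the usual energy scaling of the yield and $\langle p_T^2\rangle\le1$ GeV$^2$, published data limit the flux to $1.2\times10^{-16}\,(E_\nu/10\,{\rm TeV})^{-2.7}$ GeV$^{-1}$cm$^{-2}$s$^{-1}$sr$^{-1}$ at the 90\% level. This is three times below the latest IceCube limit on prompt neutrinos. For the benchmark spectrum of the latest intrinsic charm analysis, the allowed yield per collision falls from $1.0\times10^{-3}$ to $3.5\times10^{-4}$. Under the same hypotheses, the scenario normalized to the ISR data is excluded.
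\end{abstract}

\maketitle

\section{Introduction}

The astrophysical neutrinos seen by IceCube\,\cite{IC13} lie on top of an atmospheric background, and one part of that background has never been detected. These are the prompt neutrinos ($\equiv\nu+\bar\nu$) from the decay of charm hadrons\,\cite{TIG,ERS,BERSS}. The latest search limits their flux at 10 TeV to $4\,\phi_0$\,\cite{IC25}, where
\begin{equation}
\phi_0\equiv10^{-16}\ {\rm GeV^{-1}\,cm^{-2}\,s^{-1}\,sr^{-1}} .
\end{equation}
An earlier search gave about $3\,\phi_0$\,\cite{IC16,IC25}.

The least controlled contribution comes from intrinsic charm\,\cite{BHPS,HLM}. A $|uudc\bar c\rangle$ state can coalesce into a $\Lambda_c$ and a $\bar D$ which share the momentum of the proton, and the steep cosmic ray spectrum favors such leading particles. Laha and Brodsky\,\cite{LB} normalized this process to data at $\sqrt s\approx40$--$60$ GeV. Their largest flux was close to the IceCube limit, and they concluded that IceCube can constrain intrinsic charm. Other treatments of forward charm are given in Refs.\,\cite{TIG,HW,GGN,BC,GMS,OGS}.

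Two kinds of limits have followed. Ref.\,\cite{GMS} finds an intrinsic charm probability $P_{\rm ic}\lesssim1.5\%$ in a $cg\to cg$ model without gluon saturation. Das et al.\,\cite{Das}, building on Refs.\,\cite{TIG,OGS}, constrain the number $w$ of leading $\Lambda_c\bar D$ pairs per inelastic collision. The latest IceCube limit is saturated by $w=1.01\times10^{-3}$, and the earlier one by $w=5.34\times10^{-4}$. The IceCube muon spectrum prefers $w=3.93\times10^{-3}$. These numbers rest on a chosen production spectrum, cosmic ray flux, and perturbative prompt flux. The fitted prompt normalization also depends on the assumed astrophysical spectrum\,\cite{IC25}. Can the intrinsic charm flux be bounded without using IceCube at all?

The same hadrons would send neutrinos along the LHC beam axis. This connection is well known\,\cite{FASER19,Bai}, and the sensitivity of FASER to particular intrinsic charm models has been forecast\,\cite{FASER19,MS,John}. FASER has now measured the muon neutrino rate above 1 TeV\,\cite{FASER}. To our knowledge, this measurement has not been turned into a limit on the atmospheric flux.

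In this paper we show that the FASER count bounds the atmospheric flux from leading intrinsic charm, without a model for the five-quark wave function. The two observables are similar positive integrals over the same charm spectrum. We bound the first from below and the second from above, both in closed form, and then take the least favorable spectrum. The resulting limits are stronger than those obtained from IceCube.

\section{Calculations of neutrino fluxes}

Let $n_H(x)\,dx$ be the number of hadrons $H$ from intrinsic charm in one hemisphere of an inelastic $pp$ collision at the LHC. Here $x=E_H/E_b$ and $E_b=6.8$ TeV. We make two hypotheses about production.

$(i)$ The yield per inelastic proton--air collision is at most $\kappa\,n_H(x)$, and neutrons follow by isospin. Refs.\,\cite{OGS,Das} take the yield to be independent of energy and target, so that $\kappa=1$. Ref.\,\cite{LB} scales the cross section as $A^{0.755}\sigma^{\rm inel}_{pp}$ with $A=14.5$. This gives $\kappa=7.5\,\sigma^{\rm inel}_{pp}/\sigma_{p\text{-air}}$, which is unity to about 10\%. We quote numbers for $\kappa=1$.

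$(ii)$ At each $x$, the transverse momentum distribution at the LHC is a positive superposition of centered Gaussians, with $\langle p_T^2\rangle\le q$. This class contains the usual fitting forms $e^{-bp_T^2}$, $e^{-bp_T}$, $e^{-bm_T}$, and $(p_T^2+m^2)^{-n}$. Fixed target data on leading $\Lambda_c$ suggest $q\approx1$ GeV$^2$\,\cite{SELEX}, which is our default. To allow for broadening at the LHC we also give results for $q=2$ and 4 GeV$^2$.

A hadron of mass $m_H$ decays to a muon neutrino with branching fraction $B_H$. The neutrino has rest frame energy $z\,m_H/2$, with normalized distribution $f_H(z)$. Electron neutrinos have nearly the same flux.

We begin with the atmosphere. Suppose that the primary nucleon flux obeys $\phi_N(E)\le KE^{-g-1}$, and that the nucleon regeneration moment is at most $Z_{NN}$. The flux of nucleons which have collided $j$ times is then at most $Z_{NN}^{\,j}KE^{-g-1}$. Summing over $j$, the rate of nucleon--air collisions along any direction satisfies
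\begin{equation}
\Psi(E)\le\frac{KE^{-g-1}}{1-Z_{NN}} .
\label{eq:Psi}
\end{equation}
For $E_\nu\lesssim1$ PeV the charm hadrons decay before they interact. A collision at energy $E$ then gives a neutrino distributed uniformly between 0 and $xzE$. Since
\begin{equation}
\int_{E_\nu/xz}^\infty\frac{dE}{xzE}\,E^{-g-1}=\frac{(xz)^g}{g+1}\,E_\nu^{-g-1},
\end{equation}
we obtain the standard low energy solution\,\cite{TIG} as an upper bound:
\begin{align}
\phi^{\rm IC}_\nu(E_\nu)&\le\frac{\kappa KE_\nu^{-g-1}}{1-Z_{NN}}\sum_H\int_0^1 dx\,n_H(x)\,a_H(x),
\label{eq:atm}\\
a_H(x)&=\bar B_H\,\frac{\langle z^g\rangle_H}{g+1}\,x^g .
\label{eq:a}
\end{align}
Here $\bar B_H$ is averaged over incident protons and neutrons, because a neutron gives a $D^-$ where a proton gives a $\bar D^0$.

We now turn to FASER. Its fiducial target is a disk of radius $R$ at a distance $L$ from the collision point. It has $\rho$ nucleons per unit area, and its center is a distance $d$ from the beam axis. For a neutrino at a small angle $\bm\theta$ to the beam, define
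\begin{equation}
t=1+\frac{|xE_b\bm\theta-\bm p_T|^2}{m_H^2} .
\label{eq:t}
\end{equation}
Boosting an isotropic decay with $\gamma=xE_b/m_H\gg1$ gives the angular distribution $\gamma^2/(\pi t^2)$ and the energy $E_\nu=xzE_b/t$. The neutrino interacts with probability $\rho\,\hat\sigma_HE_\nu$, where $\hat\sigma_H$ is the charged current cross section per unit energy. The expected number of interactions above an energy $E_0$ is therefore
\begin{align}
N_{\rm IC}&=C\sum_H\frac{B_H\hat\sigma_H}{m_H^2}\int_0^1dx\,n_H(x)\,x^3\,\langle h(t)\rangle ,
\label{eq:N}\\
h(t)&=t^{-3}\int_{E_0t/xE_b}^\infty dz\,z\,f_H(z).
\label{eq:h}
\end{align}
Here $C={\cal L}\,\sigma^{\rm inel}_{pp}\,\rho\,E_b^3R^2/L^2$, and ${\cal L}$ is the integrated luminosity. The average is over $\bm p_T$ and over the disk.

This average depends on the unknown $p_T$ distribution. In the Supplemental Materials we prove that, for every distribution allowed by $(ii)$,
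\begin{align}
\langle h(t)\rangle&\ge\int_0^\infty du\,e^{-u}\,h(1+\tau u),
\label{eq:lemma}\\
\tau&=\frac{q+(xE_br_0/L)^2}{m_H^2},
\label{eq:tau}
\end{align}
where $r_0^2=113$ cm$^2$ is fixed by the FASER geometry. The only condition on the decay is that $f_H(z)/z^5$ does not increase. Semileptonic spectra rise like $z^2$ and then turn over, so this condition is mild. Inserting Eq.\,\eqref{eq:lemma} into Eq.\,\eqref{eq:N} defines a known function $k_H(x)$ with
\begin{equation}
N_{\rm IC}\ge\sum_H\int_0^1dx\,n_H(x)\,k_H(x).
\label{eq:Nk}
\end{equation}

FASER is blind to a hadron at small $x$, since $k_H$ vanishes there. Momentum conservation closes this gap: when one member of the pair is slow, the other is fast. For $p\to\Lambda_c\bar D^0$ we write, as in Ref.\,\cite{Das},
\begin{equation}
n_\Lambda(x)=wF(x),\qquad n_D(x)=wF(1-x),
\end{equation}
but we let $F$ be an {\it arbitrary} probability distribution. Define
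\begin{equation}
\begin{aligned}
a(x)&=a_\Lambda(x)+a_D(1-x),\\
k(x)&=k_\Lambda(x)+k_D(1-x).
\end{aligned}
\end{equation}
Positivity of $F$ implies $\int Fa\le\max(a/k)\int Fk$ and $\int Fk\ge\min k$. Eqs.\,\eqref{eq:atm} and \eqref{eq:Nk} then give our main inequalities:
\begin{align}
\phi^{\rm IC}_\nu(E_\nu)&\le\frac{\kappa KE_\nu^{-g-1}}{1-Z_{NN}}\;N_{\rm IC}\,\max_x\frac{a(x)}{k(x)},
\label{eq:main}\\
w&\le N_{\rm IC}\big/\min_x k(x).
\label{eq:w}
\end{align}
Neither the normalization nor the shape of the charm spectrum enters Eq.\,\eqref{eq:main}, and a common rescaling of the branching fractions cancels. Eq.\,\eqref{eq:w} refers to the LHC alone and does not use hypothesis $(i)$.

\begin{table*}[t]
\caption{The FASER weight $k$ (in units of $10^3$) and the atmospheric weight $a$ (in units of $10^{-3}$) for a $\Lambda_c$ with momentum fraction $x$ and a $\bar D^0$ with fraction $1-x$. The last row is in units of $10^{-8}$, and $q$ is in GeV$^2$. The entries are evaluated by hand from Eqs.\,\eqref{eq:J}--\eqref{eq:anum}, to about 1\%.}
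\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
$x$ &0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1\\
\hline
$k_\Lambda(x)$, $q=1$ &0&0&0&10&41&90&158&242&343&458&586\\
$k_D(1-x)$, $q=1$ &709&562&427&307&204&121&58&18&0.5&0&0\\
$k(x)$, $q=1$ &709&562&427&317&245&211&216&260&343&458&586\\
$k(x)$, $q=2$ &592&461&343&248&186&159&166&208&284&385&500\\
$k(x)$, $q=4$ &447&340&247&173&126&106&114&149&211&292&387\\
$a(x)$ &12.0&10.1&8.48&7.08&5.91&4.97&4.27&3.82&3.62&3.72&4.16\\
$a/k$, $q=1$ &1.69&1.80&1.99&2.24&2.41&2.36&1.98&1.47&1.06&0.81&0.71\\
\end{tabular}
\end{ruledtabular}
\label{tab:kernels}
\end{table*}

For numerical values we use the effective three-body spectrum $f_H=12z^2(z_H-z)/z_H^4$ for $z<z_H$. We take $z_\Lambda=0.76$, corresponding to a recoiling $\Lambda$, and $z_D=0.87$, corresponding to a recoil mass between the $K$ and the $K^*$. Then
\begin{equation}
\langle z^g\rangle_H=\frac{12\,z_H^g}{(g+3)(g+4)},
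\end{equation}
and $h(t)=\langle z\rangle_H\,(t^{-3}-5\eta^4t+4\eta^5t^2)$ for $t<1/\eta$, where $\eta=E_0/(xz_HE_b)$. The right side of Eq.\,\eqref{eq:lemma} equals $\langle z\rangle_HJ$. It vanishes for $\eta\ge1$, and otherwise
\begin{align}
J&=Y(\tau,\eta)-\eta^3e^{-(1-\eta)/(\eta\tau)}\,Y(\eta\tau,1),
\label{eq:J}\\
Y(\tau,\eta)&=\tau^{-1}e^{1/\tau}E_3(1/\tau)-5\eta^4(1+\tau)\nonumber\\
&\quad+4\eta^5(1+2\tau+2\tau^2).
\end{align}
Here $E_3$ is the exponential integral. The first term of $J$ integrates the expression for $h$ up to infinity, and the second removes the part with $t>1/\eta$.

The FASER parameters are ${\cal L}=65.6$ fb$^{-1}$, $\rho=1.022\times10^{27}$ cm$^{-2}$, $R=10$ cm, $d=6.5$ cm, $L=480$ m, and $E_0=1$ TeV\,\cite{FASER}. With $\sigma^{\rm inel}_{pp}=79$ mb\,\cite{TOTEM}, we find $C=7.23\times10^{46}$ GeV$^3$cm$^{-2}$ and $(E_br_0/L)^2=2.27$ GeV$^2$. We use $m_\Lambda=2.286$ GeV, $m_D=1.865$ GeV, and branching fractions of 4.0\%, 6.5\%, and 16\% for $\Lambda_c$, $\bar D^0$, and $D^-$\,\cite{PDG}.

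The $\Lambda_c$ gives a neutrino and the $\bar D$ an antineutrino. At 2 TeV their isoscalar values of $\hat\sigma$ are 0.60 and 0.35, in units of $10^{-38}$ cm$^2$/GeV\,\cite{CSMS}. The neutron excess of tungsten raises the first and lowers the second by about 5\%, and we adopt 0.60 and 0.33. This gives
\begin{equation}
k_\Lambda=1.51\times10^6\,x^3J,\qquad k_D=2.33\times10^6\,x^3J .
\label{eq:knum}
\end{equation}

For the atmosphere we take $g=1.7$, $Z_{NN}=0.27$\,\cite{BERSS}, and $K=2.2$ GeV$^{1.7}$cm$^{-2}$s$^{-1}$sr$^{-1}$. This power law lies above the H3A nucleon flux\,\cite{Gaisser} and nearly touches it at a few hundred TeV. The prefactor in Eq.\,\eqref{eq:main} is then $4.78\times10^5\,\phi_0$ at 10 TeV. Neutrons make up about 20\% of the primary nucleons and at most half of the secondary ones, so they cause at most 28\% of the collisions in Eq.\,\eqref{eq:Psi}. Hence $\bar B_D=9.2\%$, and
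\begin{equation}
a_\Lambda=4.16\times10^{-3}x^{1.7},\qquad a_D=1.20\times10^{-2}x^{1.7}.
\label{eq:anum}
\end{equation}
The weights are listed in Table\,\ref{tab:kernels}.

It remains to bound $N_{\rm IC}$. FASER unfolds $N_{\rm obs}=205.8\pm41.7$ fiducial $\nu_\mu+\bar\nu_\mu$ interactions above 1 TeV\,\cite{FASER}. Let $N_b\pm\delta_b$ be the contribution of pions, kaons, and perturbative charm. We use a Gaussian likelihood and a flat prior on $N_{\rm IC}\ge0$. The 90\% limit $N_{\max}$ then solves
\begin{equation}
\Phi\!\left(\frac{\Delta-N_{\max}}{\delta}\right)=0.1\,\Phi\!\left(\frac{\Delta}{\delta}\right),
\label{eq:limit}
\end{equation}
where $\Delta=N_{\rm obs}-N_b$, $\delta^2=41.7^2+\delta_b^2$, and $\Phi$ is the normal distribution function. We consider three treatments of $N_b$.

Case (I): We subtract nothing, so that every observed neutrino may come from intrinsic charm. This gives $N_{\max}=259$.

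Case (II): We subtract the FASER prediction with its full uncertainty. In the highest reconstructed bin FASER predicts $84.1\pm21.4$ signal events and finds 66.8 after removing backgrounds. Scaling $N_{\rm obs}$ by this ratio gives $N_b\approx260\pm66$, and $N_{\max}=100$. The scaling is approximate, but the limit hardly depends on it (see Supplemental Materials). This is our default.

Case (III): We subtract the same prediction with $\delta_b=0$, which gives $N_{\max}\approx44$. We use this case only for comparison with Ref.\,\cite{Das}, where the perturbative flux is also held at its central value.

Our calculation differs from the earlier ones\,\cite{LB,HW,GGN,BC,GMS,OGS,Das} in three ways. It does not choose a production spectrum. It is anchored at an equivalent beam energy of $10^8$ GeV, above the energies that matter in the atmosphere, so a yield that rises with energy only makes the bound safer. It also counts the same particle at both ends, so that much of the dependence on the decay cancels.

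\section{Results}

For $q=1$ GeV$^2$, the ratio $a/k$ has its maximum, $2.43\times10^{-8}$, at $x\approx0.43$. The weight $k$ has its minimum, $2.08\times10^5$, at $x\approx0.54$. For every $F$, Case (II) then gives
\begin{align}
\phi^{\rm IC}_\nu(E_\nu)&<1.2\,\kappa\,\phi_0\left(\frac{E_\nu}{10\ {\rm TeV}}\right)^{-2.7},
\label{eq:result}\\
w&<4.8\times10^{-4}.
\label{eq:wresult}
\end{align}
The second limit corresponds to 38 $\mu$b per hemisphere at $\sqrt s=13.6$ TeV. Although it assumes no spectrum, it is below both values which Ref.\,\cite{Das} obtains from IceCube for a fixed spectrum. Eq.\,\eqref{eq:result} holds up to $E_\nu\sim1$ PeV. It becomes increasingly conservative above 100 TeV, since we have ignored the cosmic ray knee.

The limits tighten once a spectrum is chosen. The default Regge spectrum of Ref.\,\cite{Das} is $F=168\,x^5(1-x)^2$. The trapezoidal rule applied to Table\,\ref{tab:kernels} gives $\int Fk=2.83\times10^5$ and $\int Fa=4.22\times10^{-3}$. Therefore
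\begin{equation}
w<\begin{cases}
9.2\times10^{-4}&\text{Case (I)},\\
3.5\times10^{-4}&\text{Case (II)},\\
1.5\times10^{-4}&\text{Case (III)}.
\end{cases}
\end{equation}
The value $1.01\times10^{-3}$ allowed by the latest IceCube limit would give at least 285 interactions, more than FASER sees from all sources together. Case (II) improves on it by a factor of 2.9, and on the value from the earlier IceCube limit by a factor of 1.5. With the subtraction treated as in Ref.\,\cite{Das}, these factors become 6.5 and 3.5. The fit to the IceCube muons, $w=3.93\times10^{-3}$, would give at least 1100 interactions.

\begin{table}[b]
\caption{Limits at the 90\% level on $w$ (in units of $10^{-4}$) and on $\phi_\nu^{\rm IC}$ at 10 TeV (in units of $\phi_0$), for Case (II) and $\kappa=1$. Multiply by 2.6 for Case (I) and by 0.44 for Case (III). The IceCube flux limits refer to the total prompt flux, and the corresponding $w$ are from Ref.\,\cite{Das}.}
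\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{Any $F$}&\multicolumn{2}{c}{Regge $F$}\\
&$w$&flux&$w$&flux\\
\hline
$q=1$ GeV$^2$&4.8&1.2&3.5&0.71\\
$q=2$ GeV$^2$&6.4&1.5&4.4&0.89\\
$q=4$ GeV$^2$&9.5&2.3&6.1&1.2\\
\hline
IceCube 2025\,\cite{IC25}&&&10.1&4\\
IceCube 2016\,\cite{IC16}&&&5.3&3\\
\end{tabular}
\end{ruledtabular}
\label{tab:limits}
\end{table}

Table\,\ref{tab:limits} shows the effect of transverse broadening. The limits grow roughly as $\sqrt q$ over this range. Even at four times the fixed target value of $\langle p_T^2\rangle$, and for the least favorable spectrum, they remain below those from the latest IceCube search.

We next test the scenarios of Ref.\,\cite{LB}. Their Case (A), normalized to the ISR data, has $\sigma(\Lambda_c)=184\,\mu$b at $\sqrt s=39$ GeV, where $\sigma^{\rm inel}_{pp}\approx34$ mb. Even if this is divided between the two hemispheres, the yield is $2.7\times10^{-3}$. Its shape comes from the meson--baryon model of Ref.\,\cite{HLM}, in which the baryon carries the larger share of the momentum\,\cite{Das}, so we take $\langle x\rangle\ge1/2$. Table\,\ref{tab:kernels} shows that $k_\Lambda$ is increasing and convex, and thus $\langle k_\Lambda\rangle\ge k_\Lambda(1/2)=9.0\times10^4$. The baryons alone give at least 240 interactions, against a limit of 100. Case (A) is excluded for the energy scaling with which it was proposed. Their Cases (B) and (C) have at most $2.2\times10^{-4}$ pairs per collision, and we do not exclude them.

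The result does not require an exact $\Lambda_c\bar D^0$ final state. Replacing the $\bar D^0$ by a $D^-$ multiplies $k_D$ by 2.46 and $a_D$ by at most 1.75. This lowers the maximum of $a/k$, so Eqs.\,\eqref{eq:result} and \eqref{eq:wresult} cover any $D^-$ admixture. The pair may also lose momentum, for example through $D^*$ decay. If it keeps 90\% (80\%), shifting the rows of Table\,\ref{tab:kernels} gives $\max(a/k)\approx2.8\ (3.5)\times10^{-8}$. Finally, we can drop the pairing altogether. Any population of $\Lambda_c$, $\bar D^0$, and $D^-$ with $x\ge0.4$ has $a_H/k_H<4.4\times10^{-8}$, and contributes less than $2.1\,\phi_0$ at 10 TeV.

The bound has three limitations. First, it does not constrain events in which both charm hadrons have $x\lesssim0.3$, as is typical of independent fragmentation. Second, the flux limit is proportional to $\kappa$. A hard cross section scaling as $AE^{0.2}$ gives $\kappa\approx0.8$ at a beam energy of $10^5$ GeV and $\kappa\approx1.6$ at $10^7$ GeV. Third, $w$ is the product of $P_{\rm ic}$ and the probability that the charm is freed and coalesces, so we do not bound $P_{\rm ic}$ itself. If $P_{\rm ic}\approx1\%$, as the fit of Ref.\,\cite{NNPDF} suggests, that probability is below 5\% at the LHC for $q=1$ GeV$^2$, and below 10\% for $q=4$ GeV$^2$.

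\section{Conclusions}

A leading charm hadron which makes neutrinos in the atmosphere also makes them at the LHC. We have turned this observation into an inequality, Eq.\,\eqref{eq:main}, which does not depend on how the $\Lambda_c$ and the $\bar D$ share the proton momentum.

With the usual scaling of the yield, 65.6 fb$^{-1}$ of FASER data limit the flux from leading intrinsic charm to 30\% of the latest IceCube limit on prompt neutrinos. For the Regge spectrum the figure is 18\%. The normalizations suggested by the ISR data and by the IceCube muon spectrum are excluded. To add information on this mechanism, IceCube must isolate a flux of about $\phi_0$ at 10 TeV on top of the perturbative one. A much larger prompt excess would point to softer charm production, or to a failure of one of our two hypotheses.

FASER has already analyzed almost three times more data and has observed electron neutrinos in its calorimeter\,\cite{FASER26}. Our inequality applies to these samples once the geometry and $N_{\max}$ are updated. The present limit is dominated by the uncertainty of the predicted flux from other sources, so a better prediction will tighten it directly.

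\clearpage

\begin{center}
\textbf{\large Supplemental Materials}
\end{center}

Here we prove Eq.\,\eqref{eq:lemma} and check the numerical inputs. The proof uses Jensen's inequality and an elementary case of Anderson's inequality\,\cite{Anderson}. Throughout, $x$ and $H$ are fixed.

{\bf Polarization.} Eq.\,\eqref{eq:N} assumes isotropic decay, which is exact for $D$ mesons. A $\Lambda_c$ produced strongly by unpolarized beams can be polarized only along the normal to its production plane. This adds a term to the decay distribution which is odd in the azimuthal angle between $\bm p_T$ and $\bm\theta$. The variable $t$ is even in this angle, so the term vanishes on averaging over the direction of $\bm p_T$. The decay lengths are at most about a meter and are negligible compared to $L$.

{\bf Step 1: $h$ is nonincreasing and convex.} Take $f$ to be continuous and piecewise smooth, and zero beyond its endpoint. Write $h=t^{-3}G(v)$, with $v=E_0t/(xE_b)$ and $G(v)=\int_v^\infty zf(z)\,dz$. Both factors are nonnegative and nonincreasing, and so is $h$. Since $G'=-vf$, the derivative $h'$ is continuous. Using $G''=-f-vf'$, we find
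\begin{align}
t^5h''(t)&=12G-6vG'+v^2G''\nonumber\\
&=12G(v)+v^2\,[5f(v)-vf'(v)].
\end{align}
The bracket equals $-v^6(f/v^5)'$, which is nonnegative by assumption. Thus $h$ is convex, in spite of the sharp energy threshold.

{\bf Step 2: the disk can be replaced by a Gaussian.} Let $P(r)$ be the fraction of the fiducial disk within a distance $r$ of the beam axis. It equals $r^2/R^2$ for $r\le R-d$, and 1 for $r\ge R+d$. In between, the overlap area of two circles gives
\begin{equation}
\pi R^2P(r)=r^2\alpha+R^2\beta-Rd\sin\beta ,
\end{equation}
where
\begin{equation}
\cos\alpha=\frac{d^2+r^2-R^2}{2dr},\quad
\cos\beta=\frac{d^2+R^2-r^2}{2dR}.
\end{equation}
Define $M(r)=-r^2/\ln[1-P(r)]$. For $r\le R-d$ we have $M\le R^2=100$ cm$^2$, and $M\to0$ as $r\to R+d$. The intermediate values, with $r$ in cm and $M$ in cm$^2$, are
\begin{center}
\begin{tabular}{c|cccccccc}
$r$&4&6&7&8&9&10&12&14\\
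\hline
$M$&95&105.7&109.3&111.4&112.0&111.1&104&89
\end{tabular}
\end{center}
The maximum is 112.0 cm$^2$, near $r=9$ cm. With $r_0^2=113$ cm$^2$ we therefore have, for all $r$,
\begin{equation}
P(r)\ge1-e^{-r^2/r_0^2}.
\label{eq:cdf}
\end{equation}
The right side is the radial distribution function of a centered two-dimensional Gaussian with $\langle r^2\rangle=r_0^2$. If $\chi(r)$ is nonincreasing and vanishes at infinity, its average over the disk is $\int P(r)\,[-d\chi(r)]$. By Eq.\,\eqref{eq:cdf}, this is at least its average over the Gaussian.

{\bf Step 3: a single Gaussian in $p_T$.} Let $\bm p_T$ be Gaussian with $\langle p_T^2\rangle=q'$. Let $\chi$ be the average of $h(t)$ over $\bm p_T$ at fixed $\bm\theta=\bm r/L$. By Eq.\,\eqref{eq:t}, $\chi$ is the convolution of two radial nonincreasing functions in the plane. Each of these is a positive superposition of indicator functions of centered disks. The overlap of two disks does not grow with their separation, so $\chi$ is radial and nonincreasing.

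Step 2 now allows us to replace the target by a Gaussian, at the cost of lowering the average. The vector $xE_b\bm\theta-\bm p_T$ is then a sum of two independent centered Gaussians. Its squared length is exponentially distributed, with mean $q'+(xE_br_0/L)^2$. Hence
\begin{equation}
\langle h\rangle\ge I(q')\equiv\int_0^\infty du\,e^{-u}\,h\big(1+\tau(q')\,u\big),
\end{equation}
where $\tau(q')$ is given by Eq.\,\eqref{eq:tau} with $q'$ in place of $q$.

{\bf Step 4: superpositions.} The argument of $h$ is linear and increasing in $q'$. By Step 1, $I(q')$ is therefore convex and nonincreasing. For a superposition of Gaussians with $\langle q'\rangle\le q$, Jensen's inequality gives
\begin{equation}
\langle h\rangle\ge\langle I(q')\rangle\ge I(\langle q'\rangle)\ge I(q).
\end{equation}
This proves Eq.\,\eqref{eq:lemma}. By Bernstein's theorem, such superpositions are the completely monotone functions of $p_T^2$, which include the forms listed in hypothesis $(ii)$.

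{\bf Arbitrary $p_T$ distributions.} The restriction to this class can be removed at a modest cost. Azimuthal symmetry alone gives
\begin{equation}
\langle t\rangle\le\bar t=1+\frac{q+x^2E_b^2\,(R^2/2+d^2)/L^2}{m_H^2},
\end{equation}
and Step 1 gives $\langle h\rangle\ge h(\bar t)$. For $q=1$ GeV$^2$ this leads to $\max(a/k)=3.5\times10^{-8}$ at $x\approx0.35$, and $\min k=1.58\times10^5$ at $x\approx0.5$. The Case (II) limits become $1.7\,\phi_0$ and $w<6.3\times10^{-4}$. They hold for any $F$ and any $p_T$ distribution with $\langle p_T^2\rangle\le1$ GeV$^2$ at each $x$.

{\bf A worked entry.} Take $x=1/2$ and $q=1$ GeV$^2$. For the $\Lambda_c$ we have $\tau=0.300$ and $\eta=0.387$. The three terms of $Y$ are $0.562$, $-0.146$, and $0.062$, and the second term of Eq.\,\eqref{eq:J} is below $10^{-3}$. Thus $J=0.478$ and $k_\Lambda=9.0\times10^4$. For the $\bar D^0$ we have $\tau=0.451$ and $\eta=0.338$. Then $J=0.469-0.095+0.041=0.415$ and $k_D=1.21\times10^5$.

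{\bf Stability of the limit.} Our estimate of $N_b$ neglects migration between bins. If $N_b$ is varied from 206 to 400 with its relative error fixed at 25\%, Eq.\,\eqref{eq:limit} gives $N_{\max}$ between 97 and 110.

We can also avoid the bin-by-bin unfolding. In the highest reconstructed bin FASER observes 69 events and expects $86.3\pm22.3$\,\cite{FASER}. Eq.\,\eqref{eq:limit} with $\Delta=-17.3$ and $\delta^2=69+22.3^2$ allows 30 additional events. Dividing by the efficiency of the whole sample, $338.1/1242.7=0.27$, gives 110 interactions, in agreement with Case (II).

Both estimates assume that a neutrino from intrinsic charm above 1 TeV is selected at least as efficiently as those in the FASER simulation. We expect this, because its spectrum is harder and its muon is more collimated, but we have not simulated the detector.

The uncertainties of the neutrino cross section (6\%), the luminosity, $\sigma^{\rm inel}_{pp}$, and the branching fractions amount to about 10\% in the normalization of $k$. They are not included in the quoted limits. The decay spectrum matters little for the flux. Lowering both $z_H$ by 10\% reduces $k(1/2)$ by 15\% and $a(1/2)$ by 16\%. This weakens the limit on $w$ by 18\% and leaves the flux limit almost unchanged.

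\end{document}
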